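# One resampling step suffices: a short proof of robust mechanism design for approximately structured priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutsikas, Drineas, Mertzanidis, Psomas and Verma showed how to turn a mechanism for a low-dimensional latent prior into one for every nearby high-dimensional prior. Their proof, like its predecessors, passes through three intermediate mechanisms. We give a direct, elementary proof with one mechanism and one short lemma, and obtain better bounds. A determinant identity then gives their end-to-end theorem with $O(k\log(n/\delta))$ value queries per bidder for every finite $p$.

## 1. Introduction

### Setting

We use the model of [1]. There are $n$ bidders with independent types $t_i\sim D_i$ in $\mathbb R^d$. Bidder $i$ has value $v_i(t_i,S)\ge0$ for a bundle $S$, where
$$|v_i(t,S)-v_i(t',S)|\le L\|t-t'\|_\infty .$$
As in the proofs of [1], $v_i(0,S)=v_i(t,\emptyset)=0$.

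The seller does not know $D=\prod_iD_i$. She has a matrix $A\in\mathbb R^{d\times k}$ and latent priors $F_i$ with supports $K_i\subseteq[0,1]^k$. Put $F=\prod_iF_i$ and $H=L\|A\|_\infty$, where $\|A\|_\infty$ is the largest absolute row sum.

Call $D$ *admissible* if each $D_i$ is within $\ell_p$-Prokhorov distance $\varepsilon$ of the law of $Az$, $z\sim F_i$. That is, for every $\varepsilon'>\varepsilon$, the mass either measure gives a Borel set is at most $\varepsilon'$ plus the mass the other gives its $\varepsilon'$-neighbourhood.

The seller can query a mechanism $\widehat M$ with a randomized allocation rule $x$ and payments $P_i\ge0$. Write
$$u_i(a;w)=\mathbb E\,v_i(Aa,x_i(w))-P_i(w).$$
This mechanism is individually rational (IR) and Bayesian incentive compatible (BIC) for $F$. Thus, on the supports,
$$u_i(w_i;w)\ge0,\qquad \mathbb E_{w_{-i}\sim F_{-i}}\big[u_i(a;b,w_{-i})-u_i(a;a,w_{-i})\big]\le0 .$$

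She has two oracles for $F_i$. One samples from $F_i$ conditioned on a box, and the other returns an $\ell_p$-nearest point of $K_i$.

She talks to bidders through a query protocol, which outputs $Q(t)\in\mathbb R^k$ when type $t$ answers truthfully. It is an *$(\varepsilon,\zeta,p)$-protocol* if $\|t-Az\|_p\le\varepsilon$ implies $\|Q(t)-z\|_p\le\zeta$.

A mechanism is *$(\eta,\mu)$-BIC* if each bidder, outside a set of her types of probability $\mu$, gains at most $\eta$ in expectation by deviating when the others are truthful. Revenue is computed under truthful play.

### Previous results

The main theorem of [1] is its Theorem 2. Given an $(\varepsilon,\zeta,p)$-protocol with $\zeta\ge\varepsilon$, it provides a mechanism that is oblivious to $D$ and to the valuations and runs $Q$ once per bidder. For every admissible $D$, this mechanism is IR and $(\eta,\mu)$-BIC and loses $O(n\eta)$ revenue, where
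$$\eta=O(nH\sqrt\zeta),\qquad \mu=O(\sqrt\zeta).$$
Here $k$ is treated as a constant, and a term $L\varepsilon$ in the proof is absorbed into $\eta$.

The theorem builds on Brustle, Cai and Daskalakis [2], and on Cai and Daskalakis [3], who treat $p=\infty$ and must compute bidders' optimal misreports. With all parameters displayed, the bounds are as follows.

| | $\eta$ | $\mu$ |
|---|---|---|
| [3], $p=\infty$ | $O(L\varepsilon+Hn\zeta+H\sqrt{n\zeta})$ | $\varepsilon$ |
| [1] | $O(L\varepsilon+Hnk^{2-1/p}\sqrt\zeta)$ | $O(k^{1/p}\sqrt\zeta)$ |
| This paper | $3L\varepsilon+18H\sqrt{nk^{1-1/p}\zeta}$ | $\varepsilon$ |

All earlier proofs that I know follow [2]. They round both priors to a random grid, build three successive mechanisms, and prove IR, incentive and revenue bounds for each. In [1] this takes five lemmas, four propositions and Strassen's coupling theorem. Short arguments were known for priors that have the same support and are close in total variation [4].

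### What is new

Say that $t$ is *close* to $z\in K_i$ if $\|t-Az\|_p\le\varepsilon$. Define
$$\operatorname{err}_i(t)=\max\{\|Q(t)-z\|_p:\ z\in K_i,\ t\text{ is close to }z\},$$
with $\max\emptyset=0$. An $(\varepsilon,\zeta,p)$-protocol has $\operatorname{err}_i\le\zeta$ everywhere. We need this only on average.

**Theorem A.** *Let $1\le p\le\infty$ and $0<\varepsilon\le\zeta$, and put*
$$h=\sqrt{nk^{1-1/p}\zeta},\qquad \eta=3L\varepsilon+18Hh,\qquad \mu=2\zeta/h\le2\sqrt\zeta .$$
*There is a mechanism $M$, oblivious to $D$ and to the valuations, that runs $Q$ once per bidder and uses only the oracles above. For every admissible $D$ with $\mathbb E_{D_i}\operatorname{err}_i\le\zeta$ for all $i$, each bidder has a set of good types, of probability at least $1-\mu$, such that:*

1. *At every profile, $M$ is IR for the elicited type $AQ(t_i)$. If $t_i$ is good, it is also IR for $t_i$ itself.*
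2. *A good type gains at most $\eta$ by deviating. Hence $M$ is $(\eta,\mu)$-BIC.*
3. *$\operatorname{Rev}(M,D)\ge\operatorname{Rev}(\widehat M,F)-n\eta$.*

*For an $(\varepsilon,\zeta,p)$-protocol one may take $\mu=\varepsilon$.*

This contains the main theorem of [1]. Two points in its wording need care. The IR property proved in [1] is IR for the elicited type, and the term $L\varepsilon$ can be absorbed only if $\|A\|_\infty$ is not tiny. Section 3 shows that the statement is false without these qualifications.

Several ingredients are borrowed. Random cells and rebates come from [2], and projection and exclusion come from [1]. Replacing bids by surrogates that preserve the prior goes back to [5].

The new step is to project onto the support *first*, and then treat resampling as a single Markov kernel. This kernel preserves the prior and is Lipschitz in total variation. No distribution is rounded, no intermediate mechanism appears, and each guarantee is checked once.

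Section 2 is the entire proof and uses no cited result. The remaining sections are supplements. In particular, Section 4 and the appendix prove the other two theorems of [1].

## 2. Proof of Theorem A

For $z\in[0,1]^k$ we have $0\le v_i(Az,S)\le H$. By IR, $0\le P_i\le H$ on the support of $F$. If $h>1$, selling nothing therefore proves the theorem, with all types good.

Assume $h\le1$. Put $\kappa=k^{1-1/p}$, so that $\|\cdot\|_1\le\kappa\|\cdot\|_p$ on $\mathbb R^k$ and
$$\varepsilon\le\zeta\le\zeta/h\le\kappa\zeta/h=h/n.\tag{1}$$

### The kernel

Given $y\in K_i$, choose $c$ uniformly in $y-(0,h)^k$. Draw $R_i(y)$ from $F_i$ conditioned on the cube $c+[0,h)^k$. This cube has positive mass because its interior contains the support point $y$. Clearly $R_i(y)\in K_i$ and $\|R_i(y)-y\|_\infty\le h$.

**Lemma 1.**

(a) *If $y\sim F_i$, then $R_i(y)\sim F_i$.*

(b) *The laws of $R_i(y)$ and $R_i(y')$ are within $\|y-y'\|_1/h$ in total variation.*

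*Proof.* (a) The pair $(y,c)$ has law $h^{-k}\mathbf 1\{y\in c+[0,h)^k\}\,F_i(dy)\,dc$. So $R_i(y)$ is a fresh draw from the conditional law of $y$ given $c$, as in Gibbs sampling. It therefore has the law of $y$.

(b) Shifting one coordinate of $y$ by $\Delta$ changes the law of $c$ by at most $|\Delta|/h$ in total variation. The output depends on $y$ only through $c$. ∎

### The mechanism

Let $r=L\varepsilon+3Hh$.

1. Run $Q$ with bidder $i$ to get $q_i$. Let $y_i$ be a nearest point of $K_i$ to $q_i$, and draw the *surrogate* $w_i=R_i(y_i)$. Do this independently for all bidders.
2. Run $\widehat M$ on $w$.
3. If $\|q_i-y_i\|_p>h$, bidder $i$ is *excluded*: she gets nothing and pays nothing. Otherwise she gets $x_i(w)$ and pays $\max\{P_i(w)-r,0\}$.

We use two observations. First, the definition of Prokhorov distance, applied to the set $AB$ with $\varepsilon'\downarrow\varepsilon$, gives
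$$D_i\{t:\ t\text{ is close to some }z\in B\}\ge F_i(B)-\varepsilon\qquad\text{for compact }B\subseteq K_i.\tag{2}$$
Second, if a truthful type $t_i$ is close to $z$, then
$$\|q_i-y_i\|_p\le\|q_i-z\|_p\le\operatorname{err}_i(t_i),\qquad\text{so}\qquad\|y_i-z\|_p\le2\operatorname{err}_i(t_i).\tag{3}$$

### Most types resemble their surrogates

Call $t_i$ *good* if it is close to some $z\in K_i$ and $\operatorname{err}_i(t_i)\le h$. By (2) with $B=K_i$ and Markov's inequality, $t_i$ fails to be good with probability at most $\varepsilon+\zeta/h\le\mu\le2h$. For an $(\varepsilon,\zeta,p)$-protocol the term $\zeta/h$ is absent, since $\zeta\le h$.

By (3), a truthful good type is never excluded and has $\|w_i-z\|_\infty\le3h$. Hence
$$|v_i(t_i,S)-v_i(Aw_i,S)|\le r\qquad\text{for all }S.\tag{4}$$

### The surrogates nearly have law $F$

Let $G_i$ be the law of $w_i$ under truthful play. Fix a Borel set $E$ and put $g(y)=\Pr[R_i(y)\in E]$. By Lemma 1(b), $g$ is $(\kappa/h)$-Lipschitz in $\ell_p$. By (3), the nonnegative function
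$$\psi(t_i)=g(y_i)+2\kappa\operatorname{err}_i(t_i)/h$$
is at least $g(z)$ whenever $t_i$ is close to $z$. So (2), with $B=\{g\ge\lambda\}$, gives
$$D_i\{\psi\ge\lambda\}\ge F_i\{g\ge\lambda\}-\varepsilon .$$
Integrate over $\lambda\in[0,1]$ and use Lemma 1(a):
$$G_i(E)+2\kappa\zeta/h\ \ge\ \mathbb E_{D_i}\psi\ \ge\ \mathbb E_{F_i}g-\varepsilon\ =\ F_i(E)-\varepsilon .$$
By (1), $d_{\rm TV}(G_i,F_i)\le3h/n$. The surrogates are independent, so their joint law $G$ satisfies
$$d_{\rm TV}(G_{-i},F_{-i})\le d_{\rm TV}(G,F)\le3h.\tag{5}$$

### The three guarantees

**Individual rationality.** A bidder who pays nothing has nonnegative utility. Any other bidder is not excluded and pays
$$P_i(w)-r\le\mathbb E\,v_i(Aw_i,x_i(w))-r .$$
For a good type, this is at most her expected value, by (4). The same holds for the elicited type $Aq_i$, because $\|q_i-w_i\|_\infty\le2h$ and $2Hh\le r$.

**Incentives.** For $a,b\in K_i$, put $U(a,b)=\mathbb E_{w_{-i}\sim G_{-i}}u_i(a;b,w_{-i})$. The difference $u_i(a;b,w_{-i})-u_i(a;a,w_{-i})$ lies in $[-2H,H]$ and has nonpositive mean under $F_{-i}$. By (5),
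$$U(a,b)\le U(a,a)+9Hh .$$

Fix a good type. Let $V(b)$ be her expected utility in $M$ when her surrogate is $b$ and she is not excluded. Let $a$ be any surrogate that truthful play can give her. By (4), and because the rebate lies in $[0,r]$, every $b\in K_i$ satisfies
$$V(b)\le U(a,b)+2r\le U(a,a)+2r+9Hh\le V(a)+3r+9Hh=V(a)+\eta .$$
Truthful play yields an average of such values $V(a)$, each nonnegative by IR. Any deviation yields an average of values $V(b)$ and $0$. So it gains at most $\eta$.

**Revenue.** Bidder $i$ pays at least $P_i(w)-r-H\,\mathbf 1\{t_i\text{ is not good}\}$. By (5), her expected payment is at least
$$\mathbb E_FP_i-3Hh-r-2Hh\ \ge\ \mathbb E_FP_i-\eta .$$
Summing over $i$ completes the proof. ∎

## 3. The two qualifications are necessary

Take one bidder, one item, $k=p=L=1$, and value $|t_1|$ for the item, where $t_1$ is the first coordinate of her type. Let $A=\alpha\mathbf 1\in\mathbb R^d$ with $\alpha(d-1)\ge1$. Let $F$ be uniform on $\{0,1\}$, and let $\widehat M$ post the price $\alpha$, earning $\alpha/2$.

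The map $Q(t)=\sum_{j\ge2}t_j/(\alpha(d-1))$ is an $(\varepsilon,\varepsilon,1)$-protocol that never reads $t_1$. Consider any mechanism that interacts only through $Q$. It gives all types that agree with $Az$ outside the first coordinate the same allocation probability $x_z$ and the same expected payment $\pi_z$.

**IR cannot hold for every true type.** Let $\alpha=1$. An admissible prior may put mass $\varepsilon$ on $(0,1,\dots,1)$. IR for this type and for type $0$ forces $\pi_0=\pi_1=0$. The revenue is then $0$, not $1/2-O(\sqrt\varepsilon)$.

This obstruction disappears if bidders may decline to participate. For an $(\varepsilon,\zeta,p)$-protocol, Section 2 uses nothing about how non-good types behave. Let them abstain, give them arbitrary surrogates, and exclude them. All the bounds persist, and every true type has nonnegative utility.

**The term $L\varepsilon$ cannot always be absorbed.** Let $\alpha=\varepsilon^2\to0$, and suppose the guarantees held with $\eta=O(\alpha\sqrt\varepsilon)$ and $\mu<1/2$. Under the unperturbed prior, IR gives $\pi_0=0$ and $\pi_1\le\alpha x_1$. The revenue bound gives $\pi_1\ge\alpha-o(\alpha)$, so $x_1\to1$. The high type's incentive constraint then gives $x_0\to0$.

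Now add $\varepsilon$ to the first coordinate of both types. This prior is admissible, and the low type gains $\varepsilon(x_1-x_0)-\pi_1\sim\varepsilon\gg\eta$ by lying, a contradiction.

The term is absorbed whenever $\|A\|_\infty\ge\sqrt\varepsilon$, since then $L\varepsilon\le H\sqrt\zeta$.

## 4. The end-to-end theorem

Suppose the type lists the values of all bundles, so a value query reads one coordinate. Let $1\le p<\infty$ and $\sigma=\min_{\|x\|_p=1}\|Ax\|_p>0$.

Theorem 3 of [1] gives the guarantees of its Theorem 2, with probability $1-\delta$, for $\zeta_p=c_p\varepsilon/\sigma$. Here $c_p>1$ is a constant, and $\zeta_p\ge\varepsilon$ is still required. It uses $O(k\log k\log(n/\delta))$ queries for $p=1,2$, and $O(k^{p/2}\log^3k\log(n/\delta))$ queries for $p\ge3$. Its proof imports active regression theorems such as those of [6]. These can be avoided.

**Theorem B.** *Let $\zeta_p\ge\max\{\varepsilon,\varepsilon/\sigma\}$ and $0<\delta<1$. There is a random choice of at most $2k\lceil\log_2(n/\delta)\rceil$ value queries, independent of $D$, with the following property. For each admissible $D$, with probability at least $1-\delta$, conclusions 1–3 of Theorem A hold with*
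$$\eta=O\Big(L\varepsilon+H\sqrt{nk^{2-1/p}\zeta_p}\Big),\qquad\mu=O\Big(\sqrt{k^{1/p}\zeta_p}\Big).$$

These bounds are at least as good as those of [1], including the dependence on $k$. The following inequality appears, with a better constant, in work of Dan et al. on column subset selection [7]. We prove the version we need.

**Lemma 2.** *Choose a $k$-set $I$ of rows with probability proportional to $|\det A_I|^p$, and put $q_I=A_I^{-1}t_I$. For all $t$ and $z$,*
$$\mathbb E\|t-Aq_I\|_p^p\le(k+1)^p\|t-Az\|_p^p .$$

*Proof.* Let $e=t-Az$. For a $(k+1)$-set $J$ of rows, let $\Delta_J$ be the absolute value of the corresponding minor of $[A\ \ e]$. Column operations replace $e$ by $t-Aq_I$, which vanishes on $I$. Hence, for $j\notin I$,
$$\Delta_{I\cup\{j\}}=|\det A_I|\,|(t-Aq_I)_j| .$$
Expansion along the last column and Hölder's inequality give
$$\Delta_J^p\le(k+1)^{p-1}\sum_{j\in J}|e_j|^p\,|\det A_{J\setminus\{j\}}|^p .$$
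Each $J$ arises from at most $k+1$ pairs $(I,j)$. Summing over nonsingular $A_I$,
$$\sum_I|\det A_I|^p\|t-Aq_I\|_p^p\le(k+1)\sum_J\Delta_J^p\le(k+1)^p\|e\|_p^p\sum_I|\det A_I|^p.\qquad∎$$

We also use the standard *majority rule* [8]. Among a list of candidates, select one that is the centre of a smallest ball containing more than half of them. If more than half lie within $\rho$ of $z$, the selected candidate lies within $3\rho$ of $z$. Indeed, its ball has radius at most $2\rho$ and contains one of those candidates.

*Proof of Theorem B.* Let $s=\lceil\log_2(n/\delta)\rceil$. Draw $2s-1$ independent sets $I_l$ as in Lemma 2. Let $Q$ apply the majority rule in $\ell_p$ to the candidates $q_{I_l}$.

Fix a type $t$ that is close to some point of $K_i$, and put $X_l=(\|t-Aq_{I_l}\|_p+\varepsilon)/\sigma$. Then $\|q_{I_l}-z\|_p\le X_l$ for every $z$ to which $t$ is close. So $\operatorname{err}_i(t)$ is at most three times the median of the $X_l$.

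By Lemma 2, $\mathbb EX_l\le\beta:=(k+2)\zeta_p$. The $s$-th power of the median is at most the product of the $s$ largest $X_l$. By independence,
$$\mathbb E\operatorname{err}_i(t)^s\le3^s\sum_{|J|=s}\prod_{l\in J}\mathbb EX_l\le(12\beta)^s .$$
All other types have $\operatorname{err}_i(t)=0$. Jensen's inequality, Fubini's theorem and Markov's inequality now give
$$\Pr\big[\mathbb E_{D_i}\operatorname{err}_i>24\beta\big]\le2^{-s}\le\delta/n .$$
Take a union bound over the bidders and apply Theorem A with $\zeta=24\beta$. ∎

Sampling $I$ by enumeration takes $d^{O(k)}$ time. Neither Theorem B nor Theorem 3 of [1] asserts a running time.

## Appendix. The regression theorem

Theorems A and B do not need Theorem 1 of [1]. For completeness we prove it too, without citing any subspace embedding or active regression theorem. Logarithms in query bounds are taken to be at least $1$.

**Theorem C.** *Let $A$ have rank $k$. Suppose we can query entries of $b=Az+e$, where $\|e\|_p\le\varepsilon$ for a given $\varepsilon$. Nonadaptive queries find $q$ such that $\|A(q-z)\|_p\le c_p\varepsilon$ with probability at least $1-\gamma$, with the following parameters.*

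| | $c_p$ | queries |
|---|---|---|
| $p=1$ | $2.5$ | $O(k\log(k/\gamma))$ |
| $p=2$ | $7.5$ | $O(k\log k\log(1/\gamma))$ |
| $2<p<\infty$ | $21$ | $O_p(k^{p/2}\log(1/\gamma))$ |

To obtain Theorem 1 of [1], let $\varepsilon$ be the model error plus the query noise, set $\gamma=\delta/n$, and divide by $\sigma$. Our constants $c_p$ are no larger than those in [1], and the factor $\log^3k$ is gone.

*Proof.* Lemma 2 handles $\varepsilon=0$, so scale to $\varepsilon=1$ and delete zero rows of $A$.

Lewis's change of density [9] states that, after a change of basis in $\mathbb R^k$, the rows of $A$ have the form $\nu_j^{1/p}a_j$. Here $\nu$ is a probability vector, $\|a_j\|_2^2=k$, and $\sum_j\nu_ja_aj^{\top}$ is the identity, where $a_aj^{\top}$ stands for the outer product $a_ja_j^\top$.

Divide $b_j$ and $e_j$ by $\nu_j^{1/p}$, write $f_u(j)=\langle a_j,u\rangle$, and take norms of functions with respect to $\nu$. Then $b=f_z+e$, $\|e\|_p\le1$ and $\|f_u\|_2=\|u\|_2$. We need $\|f_{q-z}\|_p\le c_p$.

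**The case $p\ge2$.** We use damped randomized Kaczmarz steps; compare [10, 11]. From the current point $x$, draw $j\sim\nu$, let $\rho=f_x(j)-b_j$, and move to $x-\theta\rho a_j/k$, where $0\le\theta\le1$. Write $u=x-z$ and $f=f_u(j)$, so that $\rho=f-e_j$. The next error $u^+$ satisfies
$$k\big(\|u\|_2^2-\|u^+\|_2^2\big)=2\theta\rho f-\theta^2\rho^2\ge\theta(f^2-e_j^2).\tag{6}$$

Start from the estimate of Lemma 2. It has $\mathbb E\|u\|_2^2\le(k+2)^2$, because $\|u\|_2\le\|f_u\|_p$ and $p\ge2$. With $\theta=1$, (6) gives
$$\mathbb E\|u^+\|_2^2\le(1-1/k)\,\mathbb E\|u\|_2^2+1/k .$$
After $\lceil2k\ln(k+2)\rceil$ steps, $\mathbb E\|u\|_2^2\le2$. If $p=2$, stop. The error exceeds $2.5$ with probability at most $0.32$.

If $p>2$, let $B$ be the Euclidean ball of radius $4$ about the current point. It contains $z$ with probability at least $7/8$, and we condition on this event. Put $\Lambda=8\sqrt k$. Take $N=\lceil\Lambda^p\rceil$ further steps with
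$$\theta=\min\{1,|\rho|/\Lambda\}^{p-2},$$
projecting onto $B$ after each step. Projection does not increase $\|u\|_2$, and it ensures $|f|\le\Lambda$. We claim that
$$\Lambda^{p-2}\theta(f^2-e_j^2)\ge3|f/2|^p-|2e_j|^p.\tag{7}$$

- If $|f|\ge2|e_j|$, then $\min\{\Lambda,|\rho|\}\ge|f|/2$ and $f^2-e_j^2\ge3(f/2)^2$, which gives (7).
- Otherwise the right side is at most $-|2e_j|^p/4$. The left side is negative only if $|f|<|e_j|$. In that case $|\rho|\le2|e_j|$, so the left side is at least $-|2e_j|^p/4$.

Combine (6) and (7), take expectations and telescope. Let $\bar u$ be the average error of the $N$ points from which steps were taken. By convexity,
$$3\,\mathbb E\|f_{\bar u}/2\|_p^p\le2^p+16k\Lambda^{p-2}/N\le2^p+\tfrac14 .$$
So $\mathbb E\|f_{\bar u}\|_p^p\le4^p/2$. Overall, the average point has error above $7$ with probability at most $\frac18+\frac12(4/7)^2<\frac13$.

In both cases, repeat $O(\log(1/\gamma))$ times and apply the majority rule in the norm $\|f_u\|_p$. This gives $c_2=7.5$ and $c_p=21$.

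**The case $p=1$.** We use Talagrand's contraction method [12]; see [13, 14] for active $\ell_1$ regression. Draw $j_1,\dots,j_N\sim\nu$ independently, and let $q$ minimize $\sum_l|f_q(j_l)-b_{j_l}|$. Then $q-z$ minimizes the convex function
$$\Phi(u)=\frac1N\sum_l\big(|f_u(j_l)-e_{j_l}|-|e_{j_l}|\big),\qquad\Phi(0)=0 .$$
On $\Sigma=\{u:\|f_u\|_1=2.5\}$ we have $\mathbb E\Phi(u)\ge2.5-2=\frac12$. By convexity, it suffices to show that $Z=\sup_\Sigma|\Phi-\mathbb E\Phi|<\frac12$.

Let $Y=\frac1N\sum_l\xi_la_{j_l}$, with independent random signs $\xi_l$. Each summand of $\Phi$ is a $1$-Lipschitz function of $f_u(j_l)$ that vanishes at $0$. For such sums, the symmetrization and contraction inequalities [15, Lemma 6.3 and Theorem 4.12] give
$$\mathbb EZ^s\le4^s\,\mathbb E\sup_{u\in\Sigma}|\langle u,Y\rangle|^s\qquad(s\ge1).$$

Since $\|f_u\|_\infty^2\le k\|f_u\|_2^2\le k\|f_u\|_1\|f_u\|_\infty$, we have $\|f_u\|_\infty\le k\|f_u\|_1$. For $u\in\Sigma$, Hölder's inequality gives
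$$|\langle u,Y\rangle|^s=|\mathbb E_\nu f_uf_Y|^s\le\|f_u\|_1^{s-1}\,\mathbb E_\nu|f_u||f_Y|^s\le k\,(2.5)^s\|f_Y\|_s^s .$$

Each $f_Y(j)$ is an average of $N$ independent centred variables that are bounded by $k$ and have variance $k$. By Bernstein's inequality, its $L^s$ norm is $O(\sqrt{sk/N}+sk/N)$. This is at most $1/40$ for a suitable $N=O(sk)$.

Hence $\mathbb EZ^s\le k4^{-s}$, and $\Pr[Z\ge\frac12]\le k2^{-s}$. Take $s=\lceil\log_2(2k/\gamma)\rceil$. ∎
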